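\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\title{Global-in-time stability of scalar viscous shocks in the inviscid limit, with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{C^*}
\newcommand{\dxx}{\partial^2_{xx}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
We study the inviscid limit to a shock for viscous scalar conservation laws on the line. For any flux that is convex and not affine between the two end states, we show that, up to a shift, the squared $L^2$ distance to the shock never exceeds its initial value by more than $C\eps$. This holds for all times, all viscosities $\eps$, all shock strengths and all bounded $L^2$ perturbations. It removes the logarithm, the time restriction and the regularity assumption from a theorem of Choi and Vasseur. The constant is explicit, independent of the perturbation, and optimal up to a universal factor. We extend the estimate to every entropy, show that the hypothesis on the flux is then necessary, and find the best constant when one shift must serve all entropies. For an arbitrary $C^3$ flux, the estimate holds up to a multiplicative constant if and only if there is a viscous layer at finite $L^2$ distance from the shock.
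\end{abstract}

\noindent Keywords: viscous scalar conservation laws; inviscid limits; shocks; relative entropy; maximum principle; optimal rate.\\

\noindent AMS Subject Classification: 35B35, 35B50, 35L65, 35L67.

\section{Introduction and the main results}

Given a flux $A\in C^2(\R)$ and a viscosity $\eps>0$, we study the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tU+\partial_xA(U)=\eps\dxx U, & t>0,\ x\in\R,\\
U(0,x)=U_0(x), & x\in\R.
\end{cases}
\end{equation}
Each bounded $U_0$ generates a unique bounded solution. As $\eps\to0$, this solution tends to the entropy solution of Kru\v{z}kov \cite{Kr}. For $BV$ data the error in $L^1$ is $O(\sqrt{\eps t})$, by a theorem of Kuznetsov \cite{Ku}.

We are concerned with large perturbations of a single shock. Fix $C_L>C_R$ and put
\[
S_0(x)=\begin{cases}C_L,&x<0,\\ C_R,&x\ge0,\end{cases}
\qquad \sigma=\frac{A(C_L)-A(C_R)}{C_L-C_R}.
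\]
We call $U_0$ \emph{admissible} if $U_0\in L^\infty(\R)$ and $U_0-S_0\in L^2(\R)$. A \emph{shift} is a function $X:[0,\infty)\to\R$ with $X(0)=0$, and we always write $S(t,x)=S_0(x-X(t))$. For strictly convex fluxes, Choi and Vasseur \cite{CV} constructed a Lipschitz shift such that
\begin{equation}\label{cv}
\|U(t)-S(t)\|_{L^2}^2\le\|U_0-S_0\|_{L^2}^2+C\eps\log(1/\eps),\qquad 0<t<T.
\end{equation}
They assume that $\eps$ is small, that $U_0\in BV_{loc}$ is admissible, and that $(U_0')_+\in L^2$. Their constant depends on $T$, $\|U_0\|_{L^\infty}$ and $\|(U_0')_+\|_{L^2}$.

Our first theorem gives the optimal form of \eqref{cv}. Throughout the paper,
\[
I=[C_R,C_L],\qquad \Delta=C_L-C_R,\qquad \theta(u)=\big(\min\{C_L-u,\,u-C_R\}\big)_+ .
\]

\begin{thm}\label{thmL2}
Let $A\in C^2(\R)$ be convex and not affine on $I$, and set
\[
\C=2\Delta^4\Big(\int_I A''(u)\,\theta(u)^2\,du\Big)^{-1}.
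\]
\begin{itemize}
\item[I.] For every admissible $U_0$ and every $\eps>0$, there is a Lipschitz shift $X$ such that
\begin{equation}\label{mainL2}
\|U(t)-S(t)\|_{L^2}^2\le\|U_0-S_0\|_{L^2}^2+\C\eps\qquad\text{for all }t\ge0.
\end{equation}
\item[II.] With a constant $C$ depending only on $A$, $C_L$, $C_R$ and $\|U_0\|_{L^\infty}$,
\begin{equation}\label{drift}
|\dot X(t)|\le C,\qquad |X(t)-\sigma t|\le C\big(\sqrt t\,\|U_0-S_0\|_{L^2}+\min\{t,\eps\}\big).
\end{equation}
\item[III.] For each such $A$, $C_L$, $C_R$, statement I becomes false if $\C$ is replaced by $\C/400$, even if arbitrary shifts are allowed.
\end{itemize}
\end{thm}

\begin{rem}
No convexity is required outside $I$, although $U$ may take arbitrarily large values. Inside $I$, the function $A''$ may vanish on intervals.
\end{rem}

\begin{rem}
By \eqref{drift}, $|X(t)-\sigma t|^2\le Ct(\|U_0-S_0\|_{L^2}^2+\eps)$, which contains the bound on the shift in \cite{CV}. The first term in \eqref{drift} has the right order. Indeed, take $A(u)=u^2/2$, $C_L=-C_R=1$ and $U_0=S_0-h\mathbf 1_{(-2t,0)}$ with $h>0$ small. Then $\|U_0-S_0\|_{L^2}^2=2h^2t$, and the main inviscid shock is at $-ht/2$ at time $t$. In the limit $\eps\to0$, \eqref{mainL2} forces $X(t)=-ht/2+O(h^2t)$.
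\end{rem}

Earlier estimates without the logarithm compare $U$ with the viscous layer $S_1((x-\sigma t)/\eps)$, where
\begin{equation}\label{layer}
\begin{cases}
S_1'=A(S_1)-A(C_L)-\sigma(S_1-C_L),\\
S_1(-\infty)=C_L,\quad S_1(0)=(C_L+C_R)/2,\quad S_1(+\infty)=C_R .
\end{cases}
\end{equation}
The stability of the layer under integrable perturbations is classical; see Il'in and Ole\u{\i}nik \cite{IO} and Freist\"uhler and Serre \cite{FS}. For $L^2$ perturbations, Kang and Vasseur \cite{KV} proved a contraction up to a shift when $A(u)=au^2+g(u)$ with $\|g''\|_{L^\infty}<2a/11$. For these fluxes they deduced
\[
\|U(t)-S(t)\|_{L^2}\le\|U_0-S_0\|_{L^2}+C\sqrt\eps,\qquad t>0 .
\]
This is the result closest to Theorem \ref{thmL2}. Once squared, it has an error of order $\sqrt\eps$ for a fixed nonzero perturbation, so \eqref{mainL2} is stronger even for the Burgers equation.

Weighted contractions were obtained for small shocks by Kang \cite{Ka} and Stokols \cite{St}, and for large shocks of the fluxes $u^p$, $2\le p\le4$, by Vasseur, Wang and Zhang \cite{VWZ}. Kang, Kwon and Shim \cite{KKS} treated degenerate shocks of nearly cubic fluxes. For planar shocks of nearly quadratic fluxes, see Chen, Cheng, Vasseur and Wang \cite{CCVW}. This approach meets an obstruction for general fluxes. The unweighted contraction fails for some strictly convex $A$ \cite{KV}, and Blochas and Cheng \cite{BC} showed that the usual weights do not restore it for certain large shocks.

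All these $L^2$ results use the relative entropy method of Dafermos \cite{Da} and DiPerna \cite{Di}. Leger \cite{Le} combined that method with a shift, and proved \eqref{mainL2} and \eqref{drift} for $\eps=0$ and $A''>0$. His inviscid theorem was extended to $L^p$ by Adimurthi, Ghoshal and Veerappa Gowda \cite{AGV}, and, with weights, to concave-convex fluxes by Cheng \cite{Ch}.

Theorem \ref{thmL2} has a version for every convex entropy $\eta\in C^2(\R)$. Write
\[
\eta(u|v)=\eta(u)-\eta(v)-\eta'(v)(u-v).
\]

\begin{thm}\label{thmEta}
Let $A\in C^2(\R)$.
\begin{itemize}
\item[I.] Let $A$ be convex and not affine on $I$, and let $\eta''>0$. There is a constant $K$, depending only on the restrictions of $A$ and $\eta$ to $I$, with the following property. For every admissible $U_0$ and every $\eps>0$, there is a shift such that, for all $t\ge0$ and $\alpha\ge0$,
\begin{equation}\label{mainEta}
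\int_{\{|x-X(t)|\ge K\alpha\}}\eta(U(t)|S(t))\,dx\le\int_\R\eta(U_0|S_0)\,dx+K\eps\,e^{-\alpha/\eps}.
\end{equation}
This shift is Lipschitz and satisfies \eqref{drift}, where $C$ also depends on $\eta$.
\item[II.] Conversely, suppose that for each $\eta$ with $\eta''>0$ there is a $K$ such that, for all admissible $U_0$ and all $\eps>0$, some shift satisfies \eqref{mainEta} with $\alpha=0$ for all $t$. Then $A$ is convex and not affine on $I$.
\item[III.] Let $c:=\min_IA''>0$ and $\kappa\ge 2\log 2/c$. For every admissible $U_0$ and every $\eps>0$, there is one shift such that, for all convex $\eta\in C^2(\R)$ and all $t\ge0$,
\begin{equation}\label{sharp}
\int_\R\eta(U(t)|S(t))\,dx\le\int_\R\eta(U_0|S_0)\,dx+\kappa\,\big(\eta'(C_L)-\eta'(C_R)\big)\,\eps .
\end{equation}
If $\kappa>2\log2/c$, the shift can be taken Lipschitz, uniformly in $\eps$. If $\kappa<2\log2/c$, the statement is false, for every such flux and shock.
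\end{itemize}
\end{thm}

The counterpart of \eqref{mainEta} in \cite{CV} has the error $Ce^{-\alpha/\eps}$, under the same restrictions as \eqref{cv}. If we accept a constant in front of the initial distance, convexity can be dropped altogether.

\begin{thm}\label{thmGen}
Let $A\in C^3(\R)$ be any flux.
\begin{itemize}
\item[I.] The following are equivalent.
\begin{itemize}
\item[(a)] There is a constant $K$ such that, for every admissible $U_0$ and every $\eps>0$, some shift satisfies
\[
\|U(t)-S(t)\|_{L^2}^2\le K\big(\|U_0-S_0\|_{L^2}^2+\eps\big)\qquad\text{for all }t\ge0 .
\]
\item[(b)] Problem \eqref{layer} has a solution, and $S_1-S_0\in L^2(\R)$.
\end{itemize}
When they hold, the shift in (a) can be taken Lipschitz, uniformly in $\eps$.
\item[II.] Suppose that \eqref{layer} has a solution and that $A'(C_R)<\sigma<A'(C_L)$. For every admissible $U_0$ and every $\eps>0$, there is a Lipschitz shift such that, for all $t\ge0$,
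\begin{equation}\label{layerstab}
\Big\|U(t)-S_1\Big(\frac{\cdot-X(t)}{\eps}\Big)\Big\|_{L^2}\le C\,\Big\|U_0-S_1\Big(\frac{\cdot}{\eps}\Big)\Big\|_{L^2},
\end{equation}
where $C$ depends only on $A$, $C_L$, $C_R$ and $\|U_0\|_{L^\infty}$.
\end{itemize}
\end{thm}

\begin{rem}
Condition (b) says that the graph of $A$ lies strictly below its chord in the interior of $I$, and that their difference has at most a double zero at each end. Thus the shock may be characteristic on one side or on both. Estimate \eqref{layerstab} was proved in \cite{Ka} for small shocks of strictly convex fluxes. It is weaker than a contraction, but it covers the counterexamples of \cite{KV,BC}.
\end{rem}

\begin{rem}
We do not determine the exact best constant in \eqref{mainL2}. We also leave open whether the shift in \eqref{sharp} can be Lipschitz when $\kappa=2\log2/c$, and whether \eqref{layerstab} holds for all characteristic shocks satisfying (b).
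\end{rem}

Our proof does not differentiate the relative entropy along a curve. For every point $x$, we consider the relative entropy to the left of $x$ and to the right of $x$, minus their values at $(t,x)=(0,0)$. After removing a part due to the values of $U$ outside $I$, we obtain two functions $H^L(t,x)$ and $H^R(t,x)$, each satisfying a parabolic inequality. A maximum principle for the pair gives, for convex fluxes,
\[
e^{-\beta H^L/\eps}+e^{-\beta H^R/\eps}\ge1\qquad\text{everywhere},
\]
with $\beta>0$ independent of the solution. So at each time there is a point where both functions are $O(\eps)$, and the shift is chosen afterwards.

Several ingredients come from elsewhere. The comparison of normalized entropy fluxes in Section \ref{secHyp} is Leger's idea \cite{Le}, also used in \cite{CV}. The maximum principle was applied to primitives of $U$ in \cite{IO}, and the exponentials above are modeled on the Hopf--Cole transformation \cite{Ho}. The first contact argument of Section \ref{secPar} is of the kind used for invariant regions \cite{CCS}. Superposing Kru\v{z}kov entropies is standard in the kinetic formulation \cite{Pe}.

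\section{Evolution of the relative entropy}

We replace $U(t,x)$ by $U(\eps t,\eps(x+\sigma t))$, and $A(u)$ by $A(u)-A(C_L)-\sigma(u-C_L)$. A shift $X$ for the new problem gives the shift $\sigma t+\eps X(t/\eps)$ for the old one, and all the statements are invariant. From now on we assume
\[
\eps=1,\qquad \sigma=0,\qquad A(C_L)=A(C_R)=0 .
\]
Let $U_0$ be admissible, and put
\[
M=\|U_0\|_{L^\infty},\qquad B=\max_{[-M,M]}|A'|,\qquad E_0=\|U_0-S_0\|_{L^2}^2 .
\]
Note that $I\subset[-M,M]$. By standard parabolic theory, $|U|\le M$, the solution is classical for $t>0$, $U-S_0\in C([0,\infty);L^2)$, and $\partial_tU$, $\partial_xU$, $\dxx U$ belong to $C((0,\infty);L^2)$.

A \emph{left entropy} is a convex, nonincreasing, Lipschitz function $\phi$ on $\R$ with $0\le\phi(u)\le C(C_L-u)_+^2$ for some $C$. A \emph{right entropy} is a convex, nondecreasing, Lipschitz function $\psi$ with $0\le\psi(u)\le C(u-C_R)_+^2$. Their fluxes are
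\begin{equation}\label{flux}
\begin{split}
F_\phi(u)&=\int_{C_L}^u\phi'A'=\phi(u)A'(u)+\int_u^{C_L}\phi A'',\\
F_\psi(u)&=\int_{C_R}^u\psi'A'=\psi(u)A'(u)-\int_{C_R}^u\psi A''.
\end{split}
\end{equation}
Each flux vanishes where its entropy does. On $[-M,M]$ we have $|F_\phi|\le B\phi$ and $|F_\psi|\le B\psi$. We define
\begin{align*}
H^L_\phi(t,x)&=\int_{-\infty}^x\phi(U(t,y))\,dy-\int_{-\infty}^0\phi(U_0(y))\,dy,\\
H^R_\psi(t,x)&=\int_x^{\infty}\psi(U(t,y))\,dy-\int_0^{\infty}\psi(U_0(y))\,dy,
\end{align*}
and omit the subscripts when the pair is clear. In the variable $x$, the first function is nondecreasing and the second is nonincreasing.

\begin{lem}\label{lemEvol}
The functions $H^L$ and $H^R$ are continuous on $[0,\infty)\times\R$. Locally uniformly in $t\ge0$, $\int_{-\infty}^x\phi(U)\to0$ as $x\to-\infty$, and $\int_x^\infty\psi(U)\to0$ as $x\to+\infty$. If $\phi$ and $\psi$ are smooth, then for $t>0$ both functions are $C^1$ in $t$ and $C^2$ in $x$, and
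\begin{equation}\label{evol}
\partial_tH^L-\dxx H^L\le-F_\phi(U),\qquad \partial_tH^R-\dxx H^R\le F_\psi(U).
\end{equation}
\end{lem}

\begin{proof}
For $u<C_L$, convexity gives $|\phi'(u)|(C_L-u)\le\phi(2u-C_L)$. Hence $|\phi'(u)|\le C(C_L-u)_+$, and similarly for $\psi$. The first two claims follow, because $t\mapsto U(t)-S_0$ is continuous in $L^2$ and so maps $[0,T]$ to a compact set. For smooth $\phi$,
\begin{align*}
\partial_tH^L&=\int_{-\infty}^x\phi'(U)\big(\dxx U-A'(U)\partial_xU\big)\,dy\\
&=\phi'(U)\partial_xU-F_\phi(U)-\int_{-\infty}^x\phi''(U)|\partial_xU|^2\,dy,
\end{align*}
and $\phi'(U)\partial_xU=\dxx H^L$. The computation for $H^R$ is symmetric.
\end{proof}

To handle nonsmooth entropies, take a smooth probability density $\omega$ supported in $[0,1]$, and set
\begin{equation}\label{approx}
\phi^n(u)=\int\phi(u+z/n)\,\omega(z)\,dz,\qquad \psi^n(u)=\int\psi(u-z/n)\,\omega(z)\,dz .
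\end{equation}
These are smooth left and right entropies with $\phi^n\le\phi$ and $\psi^n\le\psi$, and they converge uniformly to $\phi$ and $\psi$. Their fluxes converge locally uniformly, by \eqref{flux}. The associated functions $H^L$, $H^R$ converge pointwise, by dominated convergence.

We use two kinds of entropies. The first are
\[
\phi_k(u)=(k-u)_+,\qquad \psi_l(u)=(u-l)_+,\qquad k,l\in(C_R,C_L).
\]
The second are their superpositions: for convex $\eta\in C^2(\R)$,
\begin{equation}\label{super}
\phi_\eta=\int_I\eta''(k)\,\phi_k\,dk,\qquad \psi_\eta=\int_I\eta''(k)\,\psi_k\,dk .
\end{equation}
Let $\Pi$ be the projection of $\R$ onto $I$, and let $\zeta(u)=\eta(u|\Pi u)$. Taylor's formula gives
\begin{equation}\label{split}
\eta(u|C_L)=\phi_\eta(u)+\zeta(u),\qquad \eta(u|C_R)=\psi_\eta(u)+\zeta(u),\qquad u\in\R .
\end{equation}

\begin{lem}\label{lemSplit}
The function $t\mapsto\int_\R\zeta(U(t))\,dx$ is nonincreasing. For every shift and all $t,a\ge0$,
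\begin{multline*}
\int_{\{|x-X(t)|\ge a\}}\eta(U(t)|S(t))\,dx-\int_\R\eta(U_0|S_0)\,dx\\
\le H^L_{\phi_\eta}(t,X(t)-a)+H^R_{\psi_\eta}(t,X(t)+a).
\end{multline*}
\end{lem}

\begin{proof}
The function $\zeta'(u)=\eta'(u)-\eta'(\Pi u)$ is nondecreasing, locally Lipschitz, and zero on $I$. So the flux $\int^u\zeta'A'$ takes the same value at $C_L$ and $C_R$, and
\[
\frac d{dt}\int_\R\zeta(U)\,dx=-\int_\R\zeta''(U)|\partial_xU|^2\,dx\le0 .
\]
The inequality now follows from \eqref{split} and $\zeta\ge0$.
\end{proof}

\section{Control of the hyperbolic terms}\label{secHyp}

Let $\phi$ be a left entropy and $\psi$ a right entropy. If $\phi(u)\psi(u)>0$, then $C_R<u<C_L$, and \eqref{flux} gives
\begin{equation}\label{gap}
\gamma(u):=\frac{F_\phi(u)}{\phi(u)}-\frac{F_\psi(u)}{\psi(u)}
=\int_{C_R}^u\frac{\psi(z)}{\psi(u)}A''(z)\,dz+\int_u^{C_L}\frac{\phi(z)}{\phi(u)}A''(z)\,dz .
\end{equation}
This is the difference between the speeds at which the two entropies are transported. For $\beta>0$, we say that $(\phi,\psi)$ is \emph{$\beta$-separated} if
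\[
\gamma\ge\beta(\phi+\psi)\qquad\text{wherever }\phi\psi>0 .
\]

\begin{lem}\label{lemSep}
\begin{itemize}
\item[(i)] Let $A$ be convex and not affine on $I$, and let $\eta''>0$. Then $(\phi_\eta,\psi_\eta)$ is $\beta$-separated with
\[
\beta=\Lambda^{-2}\int_I\min\{\phi_\eta,\psi_\eta\}\,A''\,du>0,\qquad \Lambda=\max_I(\phi_\eta+\psi_\eta).
\]
For $\eta(u)=u^2$, this is $\beta=2/\C$.
\item[(ii)] If $A''\ge c>0$ on $I$, every pair $(\phi_k,\psi_l)$ is $c/2$-separated.
\item[(iii)] The pair $(\phi_k,\psi_k)$ is $\beta$-separated for every $\beta>0$.
\end{itemize}
\end{lem}

\begin{proof}
In case (i), \eqref{gap} gives $\gamma\ge\Lambda^{-1}\int_I\min\{\phi_\eta,\psi_\eta\}A''=\beta\Lambda$. For $\eta(u)=u^2$ we have $\Lambda=\Delta^2$ and $\min\{\phi_\eta,\psi_\eta\}=\theta^2$. In case (ii), \eqref{gap} gives $\gamma(u)\ge\frac c2(u-l)+\frac c2(k-u)$ for $l<u<k$. In case (iii), $\phi_k\psi_k$ vanishes identically.
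\end{proof}

For $l<k$, let $g_{k,l}$ be the height of the chord above the graph of $A$:
\[
g_{k,l}(u)=\frac{(u-l)A(k)+(k-u)A(l)}{k-l}-A(u).
\]
In our normalization, \eqref{layer} reads $S_1'=A(S_1)$. So condition (b) of Theorem \ref{thmGen} is equivalent to
\begin{equation}\label{condb}
A<0\ \text{ on }(C_R,C_L),\qquad \int_I\frac{\theta^2}{|A|}\,du<\infty .
\end{equation}
The next lemma replaces Lemma \ref{lemSep} for nonconvex fluxes.

\begin{lem}\label{lemChord}
Let $A\in C^3(\R)$ satisfy \eqref{condb}. There are $\nu_L,\nu_R,h_0,c_1>0$ such that, for $0<h\le h_0$, $k=C_L-\nu_Lh$ and $l=C_R+\nu_Rh$,
\[
g_{k,l}(u)\ge c_1(k-u)(u-l)\,\theta(u),\qquad l\le u\le k .
\]
\end{lem}

\begin{proof}
We have $g_{k,l}(u)=(k-u)(u-l)D(l,u,k)$, where
\[
D(l,u,k)=\iint_{\{s,s'\ge0,\ s+s'\le1\}}A''\big(u+s(l-u)+s'(k-u)\big)\,ds\,ds'
\]
is the second divided difference of $A$. It is a symmetric $C^1$ function. By \eqref{condb}, $D(C_R,u,C_L)>0$ for $C_R<u<C_L$. Its values at $u=C_R$ and $u=C_L$ are $D_R=-A'(C_R)/\Delta\ge0$ and $D_L=A'(C_L)/\Delta\ge0$. By continuity, it is enough to prove $D\ge c_1\theta(u)$ for $u$ near an endpoint where this value is zero.

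Suppose $D_R=0$. Then $a_R:=-A''(C_R)/(2\Delta)$ is positive, since otherwise $A(u)=O(|u-C_R|^3)$ and the integral in \eqref{condb} diverges. At $(C_R,C_R,C_L)$ we have $\partial_lD=\partial_uD=a_R$. Also $\partial_kD=D_L/\Delta$ there, because $D(C_R,C_R,k)=A(k)/(k-C_R)^2$. Since $\nu_Rh\le u-C_R$, we get, as $u\to C_R$,
\[
D(l,u,k)=a_R(u-C_R)+\Big(a_R\nu_R-\frac{D_L}{\Delta}\nu_L\Big)h+o(u-C_R).
\]
So it suffices that $a_R\nu_R\ge D_L\nu_L/\Delta$. Symmetrically, if $D_L=0$, it suffices that $a_L\nu_L\ge D_R\nu_R/\Delta$, where $a_L=-A''(C_L)/(2\Delta)>0$. If only one of $D_L,D_R$ vanishes, we meet the single condition by choosing the ratio $\nu_L/\nu_R$. If both vanish, both conditions hold for any choice.
\end{proof}

\section{Control of the parabolic terms}\label{secPar}

The following maximum principle is the main step of the paper. It holds for any flux $A\in C^2(\R)$.

\begin{lem}\label{lemMax}
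Let $\phi$ be a left entropy and $\psi$ a right entropy. Let $\Gamma\in C^2(0,\infty)$ be positive, with $\Gamma'<0$ and $\Gamma(0+)=\infty$. Assume that, for all $u\in\R$ and $z>0$,
\begin{equation}\label{contact}
\phi(u)+\Gamma'(z)\psi(u)=0\quad\Longrightarrow\quad\Gamma''(z)\psi(u)^2\le F_\phi(u)+\Gamma'(z)F_\psi(u).
\end{equation}
Then $H^L\le\Gamma(H^R)$ at every point where $H^R>0$.
\end{lem}

\begin{proof}
The set $\Omega=\{(a,b):b>0,\ a\ge\Gamma(b)\}$ is closed in $\R^2$, because $\Gamma(0+)=\infty$. Suppose that the conclusion fails at $(T,\bar x)$. Then $(H^L,H^R)(T,\bar x)$ is an interior point of $\Omega$. With the approximations \eqref{approx}, put
\[
a_n=H^L_{\phi^n}-\delta(1+t),\qquad b_n=H^R_{\psi^n}-\delta .
\]
We can fix $\delta>0$ so that, for all large $n$, the closed set
\[
\mathcal K_n=\{(t,x)\in[0,T]\times\R:\ (a_n,b_n)(t,x)\in\Omega\}
\]
contains $(T,\bar x)$.

On $\mathcal K_n$ both $a_n$ and $b_n$ are positive, so $\int_{-\infty}^x\phi(U)>\delta$ and $\int_x^\infty\psi(U)>\delta$. By Lemma \ref{lemEvol}, the sets $\mathcal K_n$ are bounded uniformly in $n$. On $\mathcal K_n$ we therefore have $b_n\le C$ and $\Gamma(b_n)\le a_n\le C$, so $b_n$ stays in a fixed compact subset of $(0,\infty)$. Moreover, $\mathcal K_n$ has no point with $t=0$, because $a_n(0,x)<0$ for $x\le0$ and $b_n(0,x)<0$ for $x\ge0$.

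Choose $(t_n,x_n)\in\mathcal K_n$ with the smallest time $t_n>0$. Near this point, $Z=a_n-\Gamma(b_n)$ is well defined, and $Z<0$ for $t<t_n$. Hence $Z(t_n,x_n)=0$, and $Z(t_n,\cdot)$ has a local maximum at $x_n$. At $(t_n,x_n)$ we thus have $\partial_xZ=0$ and
\[
0\le\partial_tZ-\dxx Z=(\partial_t-\dxx)a_n-\Gamma'(b_n)(\partial_t-\dxx)b_n+\Gamma''(b_n)|\partial_xb_n|^2 .
\]
Let $u_n$ and $z_n$ be the values of $U$ and $b_n$ there. Using \eqref{evol} and $\Gamma'<0$, we obtain
\begin{gather*}
\phi^n(u_n)+\Gamma'(z_n)\psi^n(u_n)=0,\\
\Gamma''(z_n)\psi^n(u_n)^2\ge\delta+F_{\phi^n}(u_n)+\Gamma'(z_n)F_{\psi^n}(u_n).
\end{gather*}
Along a subsequence, $(u_n,z_n)$ converges to a point of $[-M,M]\times(0,\infty)$. This point violates \eqref{contact}.
\end{proof}

\begin{prop}\label{propMax}
\begin{itemize}
\item[(i)] If $(\phi,\psi)$ is $\beta$-separated, then
\begin{equation}\label{expo}
e^{-\beta H^L}+e^{-\beta H^R}\ge1\qquad\text{on }[0,\infty)\times\R .
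\end{equation}
In particular, $\min\{H^L,H^R\}\le\beta^{-1}\log2$.
\item[(ii)] Let $C_R<l<k<C_L$. Suppose that $g=g_{k,l}$ is positive on $(l,k)$, and that
\[
r(u)=\int_u^k\frac{k-z}{g(z)}\,dz,\qquad q(u)=\int_l^u\frac{z-l}{g(z)}\,dz
\]
are finite there. Then, for every $m\in(l,k)$,
\[
\min\{H^L_{\phi_k},H^R_{\psi_l}\}\le\max\{r(m),q(m)\}\qquad\text{on }[0,\infty)\times\R .
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) Take $\Gamma(z)=-\beta^{-1}\log(1-e^{-\beta z})$, which satisfies $\Gamma''=\beta|\Gamma'|(1+|\Gamma'|)$. Suppose that $\phi(u)+\Gamma'(z)\psi(u)=0$. If both entropies vanish at $u$, so do both fluxes, and \eqref{contact} holds. Otherwise both are positive, $|\Gamma'(z)|=\phi(u)/\psi(u)$, and
\[
\Gamma''\psi^2=\beta\phi(\phi+\psi)\le\phi\gamma=F_\phi+\Gamma'F_\psi .
\]
So Lemma \ref{lemMax} gives \eqref{expo} where $H^R>0$. Elsewhere \eqref{expo} is trivial.

(ii) Since $g$ is Lipschitz and vanishes at $l$ and $k$, both $r$ and $q$ are diffeomorphisms of $(l,k)$ onto $(0,\infty)$. The first is decreasing and the second is increasing. Take $\Gamma=r\circ q^{-1}$. Then
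\[
\Gamma'(q(u))=-\frac{k-u}{u-l},\qquad \Gamma''(q(u))=\frac{(k-l)\,g(u)}{(u-l)^3}.
\]
The equation $\phi_k(u)+\Gamma'(z)\psi_l(u)=0$ forces $l<u<k$ and $z=q(u)$. In that case
\[
F_{\phi_k}+\Gamma'F_{\psi_l}=A(k)-A(u)-\frac{k-u}{u-l}\big(A(u)-A(l)\big)=\frac{k-l}{u-l}\,g(u)=\Gamma''\psi_l^2 .
\]
So Lemma \ref{lemMax} applies, and $H^R>q(m)$ implies $H^L\le\Gamma(q(m))=r(m)$.
\end{proof}

\section{Construction of the shift}

We first show that the entropies propagate with finite speed, up to a small error.

\begin{lem}\label{lemSpeed}
Let $\phi,\psi\le\Phi$ on $[-M,M]$. Let $\lambda>0$ and $V=B+\lambda$. For $0\le s\le t$ and $y\in\R$,
\begin{align*}
H^L(t,y-V(t-s))&\le H^L(s,y)+\Phi/\lambda,\\
H^R(t,y+V(t-s))&\le H^R(s,y)+\Phi/\lambda .
\end{align*}
\end{lem}

\begin{proof}
By symmetry and \eqref{approx}, it is enough to treat $H^L$ for smooth $\phi$. By \eqref{evol}, $\partial_tH^L\le\dxx H^L+B\partial_xH^L$. Set
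\[
P(t)=\int_0^\infty\lambda e^{-\lambda z}H^L(t,y-V(t-s)+z)\,dz .
\]
For $t>s$, an integration by parts gives
\[
P'(t)\le\int_0^\infty\lambda e^{-\lambda z}\big(\dxx H^L-\lambda\partial_xH^L\big)\,dz=-\lambda\,\partial_xH^L(t,y-V(t-s))\le0 .
\]
Since $0\le\partial_xH^L\le\Phi$, we conclude that
\[
H^L(t,y-V(t-s))\le P(t)\le P(s)\le H^L(s,y)+\Phi/\lambda .\qedhere
\]
\end{proof}

\begin{prop}\label{propShift}
Consider a family of left entropies $\phi$ and a family of right entropies $\psi$, all bounded by $\Phi>0$ on $[-M,M]$. Let $d>0$, and suppose that $\min\{H^L_\phi,H^R_\psi\}\le d$ everywhere, for every pair $(\phi,\psi)$. Then for each $\delta\ge0$ there is a shift such that
\[
H^L_\phi(t,X(t))\le d+\delta,\qquad H^R_\psi(t,X(t))\le d+\delta
\]
for all $t$, $\phi$ and $\psi$. If $\delta>0$, it is Lipschitz with $|\dot X|\le B+\Phi/\delta$.
\end{prop}

\begin{proof}
For fixed $t$, the closed sets
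\[
\{x:H^L_\phi(t,x)\le d\text{ for all }\phi\},\qquad\{x:H^R_\psi(t,x)\le d\text{ for all }\psi\}
\]
cover $\R$. Both are nonempty, by Lemma \ref{lemSpeed} with $s=y=0$ and $\lambda=\Phi/d$. Since $\R$ is connected, they have a common point $Y(t)$, and we can take $Y(0)=0$. This settles the case $\delta=0$.

For $\delta>0$, let $V=B+\Phi/\delta$ and
\[
y_+(t)=\sup_{0\le s\le t}\big[Y(s)-V(t-s)\big],\qquad y_-(t)=\inf_{0\le s\le t}\big[Y(s)+V(t-s)\big].
\]
By Lemma \ref{lemSpeed}, monotonicity and continuity, $H^L_\phi(t,x)\le d+\delta$ for $x\le y_+(t)$, and $H^R_\psi(t,x)\le d+\delta$ for $x\ge y_-(t)$. Taking $s=\min\{t,t'\}$ in both definitions shows that $y_-(t')\le y_+(t)+V|t-t'|$. Therefore
\[
X(t)=\sup_{t'\ge0}\big[y_-(t')-V|t-t'|\big]
\]
satisfies $y_-\le X\le y_+$. Since $y_-(0)=0$ and $y_-(t')\le Vt'$, we have $|X(t)|\le Vt$. So $X$ is finite, $V$-Lipschitz, and zero at $t=0$.
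\end{proof}

We will use a local form of the $L^1$ contraction. If $U$ and $W$ are two solutions with values in $[-M,M]$, then for $R_0>0$,
\begin{equation}\label{locL1}
\int_{|x|\le R_0}|U(t)-W(t)|\,dx\le\int_\R\min\{1,e^{R_0+(B+1)t-|x|}\}\,|U(0)-W(0)|\,dx .
\end{equation}
Indeed, $w=|U-W|$ satisfies Kato's inequality $\partial_tw+\partial_x(bw)\le\dxx w$ with $|b|\le B$. We test it against $\chi(s,x)=\min\{1,e^{R_0+(B+1)(t-s)-|x|}\}$, which satisfies $\partial_s\chi+B|\partial_x\chi|+\dxx\chi\le0$ in the sense of distributions.

\begin{lem}\label{lemDrift}
Let $A$ be convex and not affine on $I$. Suppose that $X$ is a $V$-Lipschitz shift, and that $\|U(t)-S(t)\|_{L^2}^2\le C_0(E_0+1)$ for all $t$. Then
\[
|X(t)|\le C\big(\sqrt{tE_0}+\min\{t,1\}\big),
\]
where $C$ depends only on $A$, $C_L$, $C_R$, $M$, $V$ and $C_0$.
\end{lem}

\begin{proof}
Since $|X(t)|\le Vt$, we may assume $t\ge1$. We have $A<0$ on $(C_R,C_L)$ and $A'(C_R)<0<A'(C_L)$. So $S_1$ exists and $S_1-S_0\in L^1$. By \eqref{locL1} with $W=S_1$ and the Cauchy--Schwarz inequality,
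\[
\int_{|x|\le Vt}|U(t)-S_0|\,dx\le C\big(\sqrt{tE_0}+1\big).
\]
Between $0$ and $X(t)$ we have $\Delta=|S_0-S(t)|\le|U(t)-S_0|+|U(t)-S(t)|$. Integrating over this interval gives
\[
\Delta|X(t)|\le C\big(\sqrt{tE_0}+1\big)+\sqrt{C_0VtE_0}+\sqrt{C_0|X(t)|}.
\]
The last term is absorbed by Young's inequality.
\end{proof}

\section{Proof of the estimates in Theorems \ref{thmL2} and \ref{thmEta}}

Let $A$ be convex and not affine on $I$, and let $\eta''>0$. We use the pair $(\phi_\eta,\psi_\eta)$ and the number $\beta$ of Lemma \ref{lemSep}(i). By Proposition \ref{propMax}(i), we may apply Proposition \ref{propShift} with $d=\beta^{-1}\log2$ and $\delta=\beta^{-1}(1-\log2)$. We obtain a Lipschitz shift such that
\begin{equation}\label{atX}
H^L(t,X(t))\le1/\beta,\qquad H^R(t,X(t))\le1/\beta .
\end{equation}
Lemma \ref{lemSplit} with $a=0$ gives
\[
\int_\R\eta(U(t)|S(t))\,dx\le\int_\R\eta(U_0|S_0)\,dx+\frac2\beta .
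\]
For $\eta(u)=u^2$ this is \eqref{mainL2}. In general $\eta(u|v)$ is comparable to $|u-v|^2$ on $[-M,M]^2$, so Lemma \ref{lemDrift} gives \eqref{drift}. This proves parts I and II of Theorem \ref{thmL2}.

To prove \eqref{mainEta}, let $c_0=\min_\R(\phi_\eta+\psi_\eta)=\min_I(\phi_\eta+\psi_\eta)>0$. We claim that
\begin{equation}\label{tails}
H^L(t,X(t)-a)+H^R(t,X(t)+a)\le\frac{2e^2}{\beta}\,e^{-\beta c_0a},\qquad a\ge0 .
\end{equation}
If $H^L+H^R\le0$ at $(t,X(t))$, this follows from monotonicity. Otherwise \eqref{atX} implies $|H^L-H^R|\le2/\beta$ at that point. By \eqref{expo}, we have everywhere
\[
\beta H^L\le e^{\beta H^L}-1\le e^{\beta(H^L-H^R)},\qquad\text{and likewise}\qquad\beta H^R\le e^{-\beta(H^L-H^R)} .
\]
Since $\partial_x(H^L-H^R)\ge c_0$, \eqref{tails} follows. By Lemma \ref{lemSplit}, part I of Theorem \ref{thmEta} holds with $K=\max\{2e^2/\beta,\,1/(\beta c_0)\}$.

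Now let $A''\ge c>0$ on $I$, and let $\kappa\ge d:=2\log2/c$. By Lemma \ref{lemSep}(ii) and Proposition \ref{propMax}(i), $\min\{H^L_{\phi_k},H^R_{\psi_l}\}\le d$ for all $k,l\in(C_R,C_L)$. Apply Proposition \ref{propShift} to these two families, with $\Phi=2M$ and $\delta=\kappa-d$. It gives one shift along which all the functions $H^L_{\phi_k}$ and $H^R_{\psi_k}$ are at most $\kappa$. This shift is Lipschitz if $\kappa>d$.

On the other hand, Lemma \ref{lemSep}(iii) and Proposition \ref{propMax}(i) with $\beta\to\infty$ show that $\min\{H^L_{\phi_k},H^R_{\psi_k}\}\le0$ everywhere. Hence
\[
H^L_{\phi_k}(t,X(t))+H^R_{\psi_k}(t,X(t))\le\kappa,\qquad C_R<k<C_L .
\]
Multiply by $\eta''(k)$ and integrate over $I$. By \eqref{super} and Lemma \ref{lemSplit}, we obtain \eqref{sharp}.

\section{Proof of the optimality statements}

Every shift satisfies $|U-S|\ge\theta(U)$, so we look for lower bounds on integrals of $\theta(U)$. In the next two lemmas $A\in C^2(\R)$ is arbitrary. Let $U_0$ be nonincreasing and equal to $S_0$ outside a bounded set. Then $U-S_0\in C([0,\infty);L^1)$. For $C_R<k<C_L$ and $T>0$, define
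\begin{gather*}
\rho(t,x)=\int_{-\infty}^x(C_L-U(t,y))\,dy,\qquad N(t,k)=\min_{x\in\R}\big[\rho(t,x)-(C_L-k)x\big],\\
P_T(k)=\frac{N(T,k)-N(0,k)}T-A(k).
\end{gather*}

\begin{lem}\label{lemLow}
We have $P_T>0$ and, for $p=1,2$,
\[
\sup_{0<t\le T}\int_\R\theta(U(t))^p\,dx\ge\int_I\frac{\theta(k)^p}{P_T(k)}\,dk .
\]
\end{lem}

\begin{proof}
For $t>0$, the strong maximum principle gives $\partial_xU<0$. The minimum defining $N$ is attained at the unique point where $U(t,\cdot)=k$. Let $w(t,k)$ be the value of $|\partial_xU|$ there. Since $\partial_t\rho=A(U)-\partial_xU$, we have $\partial_tN=A(k)+w$. As $N$ is continuous at $t=0$, $P_T$ is the average of $w$ over $(0,T)$. A change of variables gives
\[
\int_\R\theta(U(t))^p\,dx=\int_I\frac{\theta(k)^p}{w(t,k)}\,dk .
\]
Average in time and apply Jensen's inequality to $w\mapsto1/w$.
\end{proof}

\begin{lem}\label{lemRiem}
Let $U_0=S_0$ and $p\in\{1,2\}$. If $\int_\R\theta(U(t))^p\,dx\le K$ for all $t$, then $A<0$ on $(C_R,C_L)$ and $\int_I\theta^p/|A|\,du\le K$.
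\end{lem}

\begin{proof}
Here $N(0,k)=0$, and conservation of mass gives $\rho-\Delta x=\int_x^\infty(U-C_R)\,dy$. The function $\rho-(C_L-k)x$ is a convex combination of the nonnegative functions $\rho$ and $\rho-\Delta x$. Their sum equals $\int\theta(U)\,dy$ at the point where $U=(C_L+C_R)/2$. Thus
\[
0\le N(T,k)\le\int_\R\theta(U(T))\,dx .
\]
The right-hand side is $o(T)$. This is clear if $p=1$. If $p=2$, apply Lemma \ref{lemSpeed} with $s=y=0$ and $\lambda=1$ to $\phi_k$ and $\psi_l$, and let $k\to C_L$, $l\to C_R$. The region $|x|\ge(B+1)T$ then contributes at most $4M$. The rest contributes at most $\sqrt{2(B+1)TK}$.

Hence $P_T\to-A$ as $T\to\infty$, and so $A\le0$ on $I$. Lemma \ref{lemLow} and Fatou's lemma give the integral bound. This bound excludes interior zeros of the Lipschitz function $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL2}, part III]
Let $\mu=\int_IA''\theta^2\,du$. We use a compression wave that focuses at time $T$. For $0\le t\le T$, put
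\[
\rho^0(t,x)=\max_{u\in I}\big[(C_L-u)x-(T-t)A(u)\big],\qquad U^0=C_L-\partial_x\rho^0 .
\]
The function $\rho^0$ is convex and Lipschitz. Almost everywhere, $U^0$ is the maximizer and $\partial_t\rho^0=A(U^0)$. Take $U_0=U^0(0,\cdot)$. It is nonincreasing and equal to $S_0$ outside a bounded set, and $\rho(0,\cdot)=\rho^0(0,\cdot)$. It is the generalized inverse of $u\mapsto-TA'(u)$, so
\[
\int_\R\theta(U_0)^2\,dx=T\mu .
\]
Choosing $u=k$ in the maximum gives $N(0,k)\ge-TA(k)$. Therefore $P_T(k)\le\rho(T,0)/T$.

Let $G_t$ be the heat kernel and $\bar\rho(t)=G_t*\rho^0(t)$. By Jensen's inequality,
\[
\partial_t\bar\rho-\dxx\bar\rho=G_t*A(U^0)\ge A(C_L-\partial_x\bar\rho).
\]
The function $\rho$ satisfies the corresponding equality with the same initial value, and $\bar\rho-\rho$ is bounded. So $\rho\le\bar\rho$ by the maximum principle. Since $\rho^0(T,x)=\Delta x_+$, we get $\rho(T,0)\le\Delta\sqrt{T/\pi}$. As $\int_I\theta^2=\Delta^3/12$, Lemma \ref{lemLow} yields
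\[
\sup_{t\le T}\int_\R\theta(U(t))^2\,dx\ge\frac{\Delta^2\sqrt{\pi T}}{12}.
\]
Finally, translate $U_0$ so that it crosses $(C_L+C_R)/2$ at $x=0$. Then $E_0=T\mu$. With $\sqrt T=\sqrt\pi\,\Delta^2/(24\mu)$, every shift satisfies
\[
\sup_{t\le T}\|U(t)-S(t)\|_{L^2}^2-E_0\ge\frac{\pi\Delta^4}{576\,\mu}=\frac{\pi}{1152}\,\C>\frac{\C}{400}.\qedhere
\]
\end{proof}

In the next two proofs we write $\Theta_\eta=\min\{\phi_\eta,\psi_\eta\}$. By \eqref{split}, $\eta(U|S)\ge\Theta_\eta(U)$ for every shift. If $C_R<b<a<C_L$ and $\eta''$ tends weakly on $I$ to the sum of the Dirac masses at $a$ and $b$, then $\Theta_\eta$ tends uniformly to
\[
\theta_{a,b}(u)=\big(\min\{a-u,\,u-b\}\big)_+ .
\]

\begin{proof}[Proof of Theorem \ref{thmEta}, part II]
The case $\eta(u)=u^2$, $U_0=S_0$ and Lemma \ref{lemRiem} show that $A$ is not affine on $I$. To prove convexity, we restore $\eps$. Given $\eta$, let $m\in I$ satisfy $\phi_\eta(m)=\psi_\eta(m)$, and take $U_0(x)=\Pi(m-x)$. Then $\int\eta(U_0|S_0)\,dx=\int_I\Theta_\eta\,du$. For small $t>0$, the inviscid solution is Lipschitz and takes the value $u\in I$ at $x=m-u+tA'(u)$. Let $\eps\to0$ in \eqref{mainEta} with $\alpha=0$. By Fatou's lemma,
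\[
\int_I\Theta_\eta\,(1-tA'')\,du\le\int_I\Theta_\eta\,du .
\]
So $\int_I\Theta_\eta A''\ge0$ for every $\eta$. Hence $\int_I\theta_{a,b}A''\ge0$ for all $a,b$, and $A''\ge0$ on $I$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmEta}, part III]
Suppose that the statement holds with a constant $\kappa$. Fix $C_R<b<a<C_L$. Let $W$ be the solution whose initial value is $a$ for $x<0$ and $b$ for $x>0$. Let $U^n$ be the solution whose initial value is $W(0)$ on $(-n,n)$ and $S_0$ elsewhere.

If $\eta''$ is supported in $[b,a]$ and has integral $2$, then $\eta(U^n(0)|S_0)=0$. So \eqref{sharp} gives $\int\Theta_\eta(U^n(t))\,dx\le2\kappa$. Concentrate $\eta''$ equally at $a$ and $b$, and then let $n\to\infty$, using \eqref{locL1} and Fatou's lemma. We obtain $\int\theta_{a,b}(W(t))\,dx\le2\kappa$ for all $t$. Now apply Lemma \ref{lemRiem} with $p=1$ to the shock $(a,b)$, whose normalized flux is $-g_{a,b}$:
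\[
2\kappa\ge\int_b^a\frac{\theta_{a,b}}{g_{a,b}}\,du\ge\frac2{\max_{[b,a]}A''}\int_b^a\frac{\theta_{a,b}(u)\,du}{(a-u)(u-b)}=\frac{4\log2}{\max_{[b,a]}A''}.
\]
Letting $a$ and $b$ tend to a minimum point of $A''$ on $I$ gives $\kappa\ge2\log2/c$.
\end{proof}

\section{Proof of Theorem \ref{thmGen}}

In this section $m=(C_L+C_R)/2$.

\begin{proof}[Proof of part I]
If (a) holds, Lemma \ref{lemRiem} with $p=2$ gives \eqref{condb}, which is (b).

Assume (b). The constants $C$ in this proof depend only on $A$, $C_L$ and $C_R$. Take $k=C_L-\nu_Lh$ and $l=C_R+\nu_Rh$ as in Lemma \ref{lemChord}. Let $\nu=\max\{\nu_L,\nu_R\}$, and reduce $h_0$ so that $\nu h_0\le\Delta/4$. The functions of Proposition \ref{propMax}(ii) are finite, and
\[
r(m)+q(m)\le\frac4{c_1\Delta}\int_l^k\frac{dz}{\theta(z)}\le C(1+|\log h|).
\]
By Proposition \ref{propShift} with $\delta=1$, for each $h\in(0,h_0]$ there is a Lipschitz shift $X_h$ such that
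\begin{equation}\label{level}
\int_{-\infty}^{X_h(t)}(k-U)_+\,dx+\int_{X_h(t)}^\infty(U-l)_+\,dx\le J(h)+C(1+|\log h|),
\end{equation}
where $J(h)=\int_{-\infty}^0(k-U_0)_+\,dx+\int_0^\infty(U_0-l)_+\,dx$.

Fubini's theorem gives $\int_0^{h_0}J(h)\,dh\le CE_0$. Since $J$ is nonincreasing, also $J(h_0)\le CE_0$. The left-hand side of \eqref{level} is at least $\int_\R(\theta(U)-\nu h)_+\,dx$, which does not involve the shift. Integrating in $h$, and using that $\theta$ is bounded, we find
\[
\int_\R\theta(U(t))^2\,dx\le C(E_0+1).
\]
Moreover $\int\dist(U(t),I)^2\,dx\le E_0$, by Lemma \ref{lemSplit}.

Now fix $h=h_0$, so that $k-m\ge\Delta/4$ and $m-l\ge\Delta/4$. Considering the cases $u\ge m$ and $u\le m$, we see that for all $u\in\R$,
\begin{align*}
(u-C_L)^2&\le C\big(\dist(u,I)^2+\theta(u)^2+(k-u)_+\big),\\
(u-C_R)^2&\le C\big(\dist(u,I)^2+\theta(u)^2+(u-l)_+\big).
\end{align*}
Together with \eqref{level}, this proves (a) with $X=X_{h_0}$.
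\end{proof}

\begin{proof}[Proof of part II]
Constants may now depend on $M$. The layer converges exponentially at both ends, so (b) holds. Let $\delta=\|U_0-S_1\|_{L^2}$. For any fixed $\delta_0>0$, the case $\delta\ge\delta_0$ follows from part I and the triangle inequality. So we assume $0<\delta\le\delta_0$, with $\delta_0$ small.

\emph{Step 1: the shift.} The difference $v=U-S_1$ satisfies
\[
\partial_tv-\dxx v=-A'(U)\partial_xv-\big(A'(U)-A'(S_1)\big)S_1',
\]
and the right-hand side is bounded by $C(|\partial_xv|+|v|)$. Duhamel's formula and the usual heat kernel bounds give $\|v(t)\|_{L^2}\le C\delta$ for $t\le1$, and $\|v(t)\|_{W^{1,\infty}}\le C\delta$ for $1/2\le t\le1$.

The function $j=\partial_xU-A(U)$ solves $\partial_tj+A'(U)\partial_xj=\dxx j$. Since $S_1'=A(S_1)$, we have $|j|\le C\delta$ at $t=1/2$. By the maximum principle, this bound persists for all later times. Duhamel's formula on $[t-1/2,t]$ then gives $|\partial_tU|=|\partial_xj|\le C\delta$ for $t\ge1$.

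For $t\ge1$, we have $\partial_xU\le A(m)/2<0$ wherever $U=m$. So $U(t,\cdot)=m$ at exactly one point $X(t)$, and $|\dot X|\le C\delta$ by the implicit function theorem. Also $|X(1)|\le C\delta$, since $|S_1(X(1))-m|\le C\delta$. Put $X(t)=tX(1)$ for $t\le1$, and
\[
w(t,y)=U(t,X(t)+y)-S_1(y).
\]
Then $\|w(t)\|_{L^2}\le C\delta$ for $t\le1$. It remains to prove this bound for $t\ge1$. We treat $y\ge0$; the other half-line is symmetric.

\emph{Step 2: a pointwise bound.} Choose $\lambda,\tau>0$ such that $A'\le-2\lambda$ on $[C_R-2\tau,C_R+2\tau]$, and let $L$ bound $|A''|$ there. Then $|S_1'(y)|\le Ce^{-2\lambda y}$ for $y\ge0$. Fix $y_0>0$ such that $S_1\le C_R+\tau$ and $L|S_1'|\le\lambda^2/4$ on $[y_0,\infty)$. For $t\ge1$,
\[
\partial_yw=A(S_1+w)-A(S_1)+j,\qquad w(t,0)=0 .
\]
Gronwall's lemma gives $|w|\le C\delta$ on $[0,y_0]$. For $y\ge y_0$, we have $\partial_y|w|\le-2\lambda|w|+C\delta$ as long as $|w|\le\tau$. Hence, for small $\delta_0$,
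\[
|w(t,y)|\le C_1\delta,\qquad t\ge1,\ y\ge0 .
\]

\emph{Step 3: the tail.} Let $C_2\ge C_1$, $\xi(y)=C_2\delta e^{-\lambda(y-y_0)}$, and $W_\pm=S_1\pm(\xi+h)$ with $0<h\le C_1\delta$. Suppose that $(C_1+C_2)\delta\le\tau$ and $|\dot X|\le\lambda/2$. Then for $y\ge y_0$,
\begin{align*}
&\pm\big[(A'(W_\pm)-\dot X)W_\pm'-W_\pm''\big]\\
&\qquad=\lambda\xi\,\big(\dot X-A'(W_\pm)-\lambda\big)\pm\big(A'(W_\pm)-A'(S_1)-\dot X\big)S_1'\\
&\qquad\ge\frac{\lambda^2}2\xi-(L\xi+C\delta)|S_1'|\ \ge\ \frac{\lambda^2}4\xi-C\delta e^{-2\lambda y},
\end{align*}
with $C$ independent of $C_2$. We choose $C_2$ so that the last expression is nonnegative, and then $\delta_0$ so that the two smallness conditions hold. In the moving frame, $W_+$ is then a supersolution and $W_-$ a subsolution on $\{t\ge1,\ y\ge y_0\}$.

The functions $(\pm w-\xi-h)_+$ vanish near $y_0$ and for large $y$, locally uniformly in $t$. By Kato's inequality, their integrals over $(y_0,\infty)$ are nonincreasing for $t\ge1$. Integrate over $0<h\le C_1\delta$. Since $\pm w-\xi\le C_1\delta$, we obtain
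\[
\int_{y_0}^\infty(\pm w(t)-\xi)_+^2\,dy\le\int_{y_0}^\infty(\pm w(1)-\xi)_+^2\,dy\le C\delta^2 .
\]
As $\|\xi\|_{L^2(y_0,\infty)}\le C\delta$ and $|w|\le C_1\delta$ on $[0,y_0]$, this gives $\|w(t)\|_{L^2(0,\infty)}\le C\delta$, and \eqref{layerstab} follows.
\end{proof}

\end{document}
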